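\documentclass[reqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}

\title{A linear range of positivity for Chern classes of Hilbert schemes and generalised Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Chern numbers of a compact hyperk\"ahler manifold are conjectured to be positive. For the two known infinite series, we show that any product of Chern classes, each of degree at most a fixed fraction of the dimension, acts positively on characteristic numbers: integrating against it is the same as integrating over a positive combination of products of smaller members of the series.

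Hence a Chern number is positive whenever its second largest factor lies in this range, and a smallest counterexample in the two series would have a bounded number of factors. The case of several factors of degree comparable to the dimension remains open.
\end{abstract}

\section{Results}
Let $S$ be a projective K3 surface and $A$ an abelian surface. Write $S^{[n]}$ for the Hilbert scheme of $n$ points on $S$, and $K_n\subset A^{[n+1]}$ for the generalised Kummer variety. Both are holomorphic symplectic of dimension $2n$, so their odd Chern classes vanish rationally. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r)$ we put
\[
 \bc_\lambda=c_{2\lambda_1}\cdots c_{2\lambda_r}.
\]
We call a partition $\lambda$ of $n$ \emph{positive} if $\int_{S^{[n]}}\bc_\lambda>0$ and $\int_{K_n}\bc_\lambda>0$.

The computations of Ellingsrud, G\"ottsche and Lehn \cite{EGL} and of Nieper-Wi\ss kirchen \cite{NW} show that all partitions of $n\le7$ are positive. Nieper-Wi\ss kirchen asked whether all such Chern numbers of all compact hyperk\"ahler manifolds are positive, and this is now a conjecture, see \cite[Conj.\ 5.8]{Ji} and \cite[Conj.\ 6.1]{Li}. For the two series it says that every partition is positive.

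Throughout the paper, $\eps=10^{-9}$. We have not tried to optimise this constant.

\begin{thm}\label{main}
Let $k$ be a nonempty partition with $|k|\le n$, all of whose parts are at most $\eps n$, and let $d=n-|k|$. Let either
\begin{enumerate}
\item[(i)] $X_n=K_n$, and call the varieties $K_{a_1}\times\dots\times K_{a_t}$ \emph{standard}, or
\item[(ii)] $X_n=S^{[n]}$, and call the varieties $S^{[b]}\times K_{a_1}\times\dots\times K_{a_t}$ \emph{standard}.
\end{enumerate}
Then there are standard varieties $Y_j$ of dimension $2d$, one of which is $X_d$, and positive rational numbers $\rho_j$, such that for every polynomial $P$ in the Chern classes
\[
 \int_{X_n}\bc_k\cdot P=\sum_j\rho_j\int_{Y_j}P.
\]
\end{thm}

Only the individual parts of $k$ are restricted. There may be any number of them, and they may add up to $n$.

\begin{cor}\label{cor:second}
A partition $\lambda$ of $n$ is positive if $\lambda_2\le\eps n$.
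\end{cor}

\begin{cor}\label{cor:bounded}
Suppose that some partition is not positive, and let $\lambda$ be one of smallest size $n$. Then every part of $\lambda$ exceeds $\eps n$. In particular, the conjecture holds for both series in all dimensions if it holds for the partitions with fewer than $1/\eps$ parts.
\end{cor}

These results fall short of the conjecture. Our estimates use the Taylor series of $\log(1+zx^2)$ well inside its disc of convergence, and they give no information on, for instance, the number $\int c_{2m}^2$ in dimension $4m$.

Section \ref{sec:outline} outlines the argument. Section \ref{sec:proof} deduces the theorem from an inequality and a formula, which are proved in Sections \ref{sec:lemma} and \ref{sec:gen} respectively.

The closest earlier result is due to Oberdieck, Song and Voisin \cite[Prop.\ 3.7]{OSV}, who prove that every product of even Chern \emph{characters} on $K_n$ has sign $(-1)^n$. This does not decide the signs of the Chern numbers, because Newton's formulas alternate. They also show that the products of the $K_a$ form a basis of the even part of the rational complex cobordism ring, so Theorem \ref{main} (i) is a statement about coefficients in their basis. When all factors but one are held fixed, the Chern numbers of $S^{[n]}$ are governed by quasimodular forms, by recent work of Wang and Zhou \cite[Thm.\ 1.6]{WZ}; see also \cite{ACCX}.

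Several ideas in the proof come from elsewhere. The use of Markman's monodromy operators to reduce integrals to Mukai pairings is due to Oberdieck \cite{Ob}, and the passage from $A^{[n+1]}$ to $K_n$ is that of \cite{NW}. Lemma \ref{lem:string} is a formal version of a calculation from Krein's theory of strings, for which see \cite{KK}. The induction in Section \ref{sec:lemma} is modelled on the ratio arguments used for the hard-core lattice gas and the Lov\'asz local lemma \cite{SS}.

\subsection{Conventions}
Cohomology has complex coefficients. We write $[q^n]$ for coefficient extraction and put $D=q\,\partial/\partial q$. A dot also denotes $D$. The inverse $D^{-1}$ is taken on series divisible by $q$. We use Lagrange inversion in the following form: if $E$ is divisible by $q$ and $q'=qe^{-E}$, then
\begin{equation}\label{eq:lagrange}
 [q'^{\,n}]\,B=[q^n]\,Be^{nE}(1-\dot E).
\end{equation}

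\section{Preliminaries}
We fix notation for genera, introduce the formal objects in terms of which they will be computed, and recall two facts about tautological integrals.

\subsection{Genera}
Let $f$ be an even power series in $x$ with constant term $1$, over a $\CC$-algebra $R$. If $X$ is holomorphic symplectic with Chern roots $\pm\xi_1,\dots,\pm\xi_n$, put
\[
 \varphi_f=\prod_jf(\sqrt{-1}\,\xi_j),\qquad \varphi_f[X]=\int_X\varphi_f.
\]
We have $\varphi_{fg}=\varphi_f\varphi_g$ and $\varphi_f[X\times X']=\varphi_f[X]\varphi_f[X']$. If $f=\prod_i(1+z_ix^2)$, the coefficient of $z^k=\prod z_i^{k_i}$ in $\varphi_f$ is $\bc_k$. We collect the genera of the two series in
\[
 Z_f=\sum_{n\ge0}\varphi_f[S^{[n]}]\,q^n,\qquad u_f=\sum_{n\ge0}\frac{\varphi_f[K_n]}{n+1}\,q^{n+1}.
\]
Define a bilinear form on $R[s][[q]]$ by
\[
 Q_f(a,b)=(\log f)(\partial_s)\bigl(a(s)b(-s)\bigr)\big|_{s=0}.
\]
It is symmetric, even and odd functions of $s$ are orthogonal for it, and
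\begin{equation}\label{eq:skew}
 Q_f(sa,b)=-Q_f(a,sb).
\end{equation}

\subsection{Strings}
\begin{defn}
Let $u\in q+q^2R[[q]]$. The \emph{string} of $u$ is the pair $(\psi,C)$, where
\[
 \psi(s)=\sum_{j\ge0}\psi_js^{2j},\qquad \psi_0=1,\quad \psi_{j+1}=D^{-2}(u\psi_j),
\]
and $C(s,s')=C^++C^-$ with
\[
 C^+=D^{-1}\bigl(\dot\psi(s)\dot\psi(s')\bigr),\qquad C^-=D^{-1}\bigl(u\,ss'\psi(s)\psi(s')\bigr).
\]
\end{defn}
Thus $\psi$ is the unique solution of $\ddot\psi=s^2u\psi$ with $\psi\equiv1$ modulo $q$.

For $Q=Q_f$, let $CQ$ be the operator $a\mapsto Q(C(s,\cdot),a)$. It is divisible by $q$ and has finite rank modulo each power of $q$, so $1+CQ$ has an inverse and a determinant.

\begin{defn}\label{def:data}
The series \emph{attached to $(u,f)$} are
\[
 E=Q(\psi,G\psi),\qquad \Theta=Q(\dot\psi,G\psi),\qquad \eta=1-\Theta,\qquad \Delta=\det(1+C^+Q),
\]
where $G=(1+CQ)^{-1}$.
\end{defn}

\begin{lemma}\label{lem:string}
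We have $\dot E=1-\eta^2$ and $\det(1+CQ)=\eta\Delta^2$. With respect to the variable $q'=qe^{-E}$, the pair $(G\psi,GC)$ is the string of $u\eta^{-4}$.
\end{lemma}
\begin{proof}
Put $\chi=G\psi$, $\beta=G\dot\psi$ and $\zeta=G(s\psi)$. The form $Q(a,Gb)$ is symmetric, and $\dot G=-G\dot CQG$. This gives
\begin{equation}\label{eq:derivs}
 \dot\chi=\eta\beta,\qquad \dot E=\Theta+\eta\Theta=1-\eta^2,\qquad D(GC)=\beta(s)\beta(s')+u\,\zeta(s)\zeta(s').
\end{equation}

Next, $sC^++s'C^-=s\psi(s)\dot\psi(s')$, since both sides vanish at $q=0$ and have the same derivative. By \eqref{eq:skew}, this identity and its transpose say that
\begin{align}
 s(1+CQ)a&=(1+CQ)(sa)+Q(\dot\psi,a)\,s\psi&&\text{for $a$ even},\label{eq:even}\\
 s(1+CQ)b&=(1+CQ)(sb)+Q(s\psi,b)\,\dot\psi&&\text{for $b$ odd}.\label{eq:odd}
\end{align}
Taking $a=\chi$ gives $s\chi=\eta\zeta$. Equation \eqref{eq:even} also shows that multiplication by $s$ conjugates $1+C^+Q$, acting on even functions, to the product of $1+C^-Q$ and the operator $b\mapsto b+Q(\dot\psi,b/s)\zeta$ on odd functions. The last operator has determinant $1+\Theta/\eta=1/\eta$. Therefore $\det(1+C^-Q)=\eta\Delta$, which proves the second claim.

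Taking the logarithmic derivative of $\eta=\det(1+C^-Q)/\Delta$ gives
\[
 \dot\eta/\eta=uQ(s\psi,\zeta)-Q(\dot\psi,\beta).
\]
By \eqref{eq:odd} with $b=\zeta$ we have $G(s^2\psi)=s\zeta+Q(s\psi,\zeta)\beta$, and so
\[
 \dot\beta=uG(s^2\psi)-Q(\dot\psi,\beta)\beta=us\zeta+(\dot\eta/\eta)\beta.
\]
The derivation $D'=q'\partial/\partial q'$ equals $\eta^{-2}D$. Hence $D'\chi=\beta/\eta$ and $D'^2\chi=s^2u\eta^{-4}\chi$. The last equation of \eqref{eq:derivs} becomes
\[
 D'(GC)=D'\chi(s)\,D'\chi(s')+u\eta^{-4}ss'\chi(s)\chi(s').\qedhere
\]
\end{proof}

\subsection{Formal Gaussian fields}
A formal Gaussian field $X(s)=\sum X_js^j$ is a linear functional $\EE$ on polynomials in the $X_j$, given by Wick's rule in terms of a mean and a covariance. Equivalently, all cumulants of order at least three vanish.

Suppose that the mean is $a\psi$ and the covariance is $-C$, where $a$ is a scalar and $(\psi,C)$ is a string. Completing the square gives
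\begin{equation}\label{eq:tilt}
 \EE\bigl[e^{Q(X,X)/2}P(X)\bigr]=\det(1+CQ)^{-1/2}\,e^{a^2E/2}\;\EE'[P(X)],
\end{equation}
where $\EE'$ is Gaussian with mean $aG\psi$ and covariance $-GC$. Both sides converge $q$-adically.

\subsection{Tautological integrals}
Let $\Sigma$ be $S$ or $A$. Give $\Lambda=H^{\mathrm{even}}(\Sigma)$ the Mukai pairing
\[
 \bigl((r,\alpha,t),(r',\alpha',t')\bigr)=\alpha\cdot\alpha'-rt'-r't.
\]
Let $\Lambda_0\subset\Lambda$ be the span of the divisor classes and the point class $\pt$. Since Chern numbers are deformation invariant, we may and do assume that $S$ has Picard rank at least $3$.

Let $\cI$ be the universal ideal sheaf on $\Sigma^{[n]}\times\Sigma$, and decompose
\[
 \ch(\cI)\sqrt{\mathrm{td}_\Sigma}=\sum_j\bv_j+(\text{terms with odd K\"unneth factors}),\qquad \bv_j\in H^{2j}(\Sigma^{[n]})\otimes\Lambda.
\]
The Mukai vector is $\bv=\bv_0$; on $S$ it has square $2n-2$. For $\gamma\in\Lambda$ put
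\[
 X_\gamma(s)=\sum_j(\sqrt{-1}\,s)^j(\bv_j,\gamma)\in H^*(\Sigma^{[n]})[s].
\]
In the K-theory of $S^{[n]}$ the tangent bundle is $2\mathcal O-R\pi_*R\mathcal Hom(\cI,\cI)$, where $\pi$ is the projection. If $e_1,\dots,e_{24}$ is an orthonormal basis of $\Lambda$, the Grothendieck--Riemann--Roch theorem therefore gives
\begin{equation}\label{eq:grr}
 \log\varphi_f=\frac12\sum_{a=1}^{24}Q_f(X_{e_a},X_{e_a}).
\end{equation}

\begin{lemma}\label{lem:local}
There are series $\Psi_f(s)$ and $\Gamma_f(s,s')$, the same for $S$ and $A$, with the following property. Under the functional
\[
 P\longmapsto\sum_nq^n\int_{\Sigma^{[n]}}\varphi_fP\Big/\sum_nq^n\int_{\Sigma^{[n]}}\varphi_f,
\]
the $X_\gamma$ with $\gamma\in\Lambda_0$ are jointly Gaussian, with means $(\bv,\gamma)\Psi_f$ and covariances $-(\gamma,\gamma')\Gamma_f$. The series $\Psi_f$ is even and $\Psi_f(0)=1$.
\end{lemma}
\begin{proof}
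For $\gamma\in\Lambda_0$, the number $(\bv,\gamma)$ is independent of $n$. If $F\in K(\Sigma)$ has $\ch(F)=(0,-\alpha,t)$ and $\gamma=(0,\alpha,t)$, then $(\bv_j,\gamma)=\ch_j(F^{[n]})$ for $j\ge1$. So we must compute the joint cumulant of classes $\ch_{j_1}(F_1^{[n]}),\dots,\ch_{j_l}(F_l^{[n]})$, with the $F_i$ of rank $0$.

By \cite[Thm.\ 4.1]{EGL}, the integral of a polynomial in the Chern classes of the tangent bundle and of the $F_i^{[n]}$ is a universal polynomial in the Chern numbers of the surface and the $F_i$. Cumulants are additive under disjoint unions of surfaces, so they are \emph{linear} in these Chern numbers; compare \cite[Thm.\ 4.2]{EGL} and \cite{Re}. On $\Sigma$ the Chern numbers are spanned by $c_2(\Sigma)$, $\ch_2(F_i)$ and $c_1(F_i)c_1(F_j)$. The cumulant is also linear in each $F_i$. It is thus a universal multiple of $\ch_2(F_1)$ if $l=1$, a universal multiple of $c_1(F_1)c_1(F_2)$ if $l=2$, and zero if $l\ge3$.

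Finally, $\Psi_f$ is even because $\varphi_f$ lives in even complex degrees.
\end{proof}

\begin{lemma}\label{lem:pairings}
Let $\gamma_1,\dots,\gamma_l\in\Lambda$ and $s_1+\dots+s_l=0$. For each $n$, the integral
\[
 \int_{S^{[n]}}\varphi_f\,X_{\gamma_1}(s_1)\cdots X_{\gamma_l}(s_l)
\]
depends on the $\gamma_i$ only through the numbers $(\bv,\gamma_i)$ and $(\gamma_i,\gamma_j)$.
\end{lemma}
\begin{proof}
For $n\ge2$ we use Markman's theorem \cite{Ma}, in the form given in \cite[Sec.\ 2]{Ob}. It attaches to each isometry $\sigma$ of $\Lambda$ fixing $\bv$ a graded ring automorphism $\tilde\sigma$ of $H^*(S^{[n]})$, preserving integration and the Chern classes, such that $\tilde\sigma\otimes\sigma$ multiplies $\sum\bv_j$ by $e^h$ for some $h\in H^2(S^{[n]})$. The factor $e^h$ multiplies $X_\gamma(s)$ by $\exp(\sqrt{-1}\,sh)$, so it cancels in our product. The integral is therefore a multilinear invariant of $O(\bv^\perp)$, and the first fundamental theorem of invariant theory applies.

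The case $n=0$ is trivial. For $n=1$ we have $(\bv_2,\gamma)=(\pt-\bv,\gamma)\,\pt$ and
\[
 \int_S(\bv_1,\gamma)(\bv_1,\gamma')=(\gamma,\gamma')+(\bv,\gamma)(\pt,\gamma')+(\pt,\gamma)(\bv,\gamma').
\]
The total coefficient of $(\pt,\gamma_i)$ in the integral is then $-s_i(\sum_js_j)\prod_{j\ne i}(\bv,\gamma_j)=0$.
\end{proof}

\section{Outline of proof}\label{sec:outline}
We put the small factors into $f=\prod(1+z_ix^2)$ and replace $P$ by a class $\varphi_g$ with $g$ arbitrary.

Lemmas \ref{lem:local} and \ref{lem:pairings} together show that the Chern classes of $S^{[n]}$ may be integrated as though all $24$ fields in \eqref{eq:grr} were Gaussian. By \eqref{eq:tilt}, this expresses the genera for $fg$ as universal polynomials in the genera for $g$. The polynomials are values of a functional
\[
 J(B)=[q^mz^k]\,Be^{mE},\qquad m=n\pm1,
\]
and the theorem says that their coefficients are nonnegative.

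The series $E$ has coefficients of both signs, so this cannot be read off directly. Instead we show that $J$ behaves like a positive measure concentrated where every $z_i$ is small. Integration by parts in $z_i$ gives the positivity and the bound on $z_i$, provided that $\sum z_i$ is not too large. Integration by parts in $q$ bounds $\sum z_i$ in return; here it is essential that $1-\dot E=\eta^2$ is a square. The two steps are carried out in one induction.

\section{Proof of main theorem}\label{sec:proof}
\begin{prop}\label{prop:formula}
Let $E,\eta,\Delta$ be attached to $(u_g,f)$. Then
\begin{align*}
 \varphi_{fg}[K_n]&=(n+1)\,[q^{n+1}]\;u_g\,\eta^{-2}\,e^{(n+1)E},\\
 \varphi_{fg}[S^{[n]}]&=[q^n]\;Z_g\,\eta^{-12}\Delta^{-24}\,e^{(n-1)E}.
\end{align*}
\end{prop}

For example, take $g=1$ and $f=1+x^2$. Modulo $q^3$ we find $E=4q-20q^2$, $\Theta=2q-18q^2$ and $\Delta=1-6q^2$, which gives the Euler characteristics $108$ of $K_2$ and $324$ of $S^{[2]}$.

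For series with real coefficients, write $X\preceq Y$ if every coefficient of $Y-X$ is nonnegative.

\begin{lemma}\label{lem:positive}
Let $w_1,w_2,\dots$ be indeterminates, let $v=q+\sum_{a\ge1}w_aq^{a+1}$, and let $E,\eta,\Delta$ be attached to $u=\ddot v$ and $f=\prod_{i=1}^r(1+z_ix^2)$, where $r\ge1$. Let $m,k_1,\dots,k_r$ be positive integers with $k_i\le10^{-8}m$ and $|k|\le m+1$, and put
\[
 J(B)=[q^mz^k]\,Be^{mE}\in\QQ[w].
\]
Then for all integers $j\ge-1$ and $p\ge0$ we have
\[
 2J(q^j\eta^{-p}\Delta^{-24})\succeq J(q^j\eta^{-p})\succeq J(q^j)\succeq0,
\]
and moreover $J(q^{m-|k|})\succeq1$.
\end{lemma}

We postpone the proofs of these two statements and first draw the consequences.

\begin{proof}[Proof of Theorem \ref{main}]
Since $k$ is nonempty we have $n\ge10^9$, so Lemma \ref{lem:positive} applies with $m=n+1$ and with $m=n-1$. The substitution $w_a=\varphi_g[K_a]/(a+1)^3$ turns $u$ into $u_g$. Taking the coefficient of $z^k$ in Proposition \ref{prop:formula} gives
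\begin{align*}
 \int_{K_n}\bc_k\,\varphi_g&=\sum_{a\ge0}\frac{n+1}{a+1}\,\varphi_g[K_a]\;J(q^{a+1}\eta^{-2})&&(m=n+1),\\
 \int_{S^{[n]}}\bc_k\,\varphi_g&=\sum_{b\ge0}\varphi_g[S^{[b]}]\;J(q^{b-1}\eta^{-12}\Delta^{-24})&&(m=n-1).
\end{align*}
By the lemma, each value of $J$ here is a polynomial in $w$ with nonnegative coefficients, and those with $a=d$ or $b=d$ have positive constant term. A monomial in $w$ is a positive multiple of the genus of a product of Kummer varieties. So each right hand side has the form $\sum\rho_j\varphi_g[Y_j]$, where the $Y_j$ are standard and include $X_d$, and the $\rho_j>0$ do not depend on $g$.

Now take $g=\prod_{i=1}^d(1+y_ix^2)$ and compare the coefficients of the monomials of degree $d$ in $y$. Only the $Y_j$ of dimension $2d$ contribute, and we obtain the claim for $P=\bc_\mu$ with $\mu$ any partition of $d$. Both sides vanish on all other Chern monomials.
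\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:second} and \ref{cor:bounded}]
Let $\lambda$ be the union of partitions $\mu$ and $k$, with $k$ as in the theorem. By the Whitney formula, $\int_{Y_j}\bc_\mu$ is a sum of products of Chern numbers $\int\bc_\nu$ of the factors of $Y_j$, where each $\nu$ is obtained by lowering some of the parts of $\mu$ (possibly none, and possibly to zero). If all such $\nu$ are positive, then every $Y_j$ contributes nonnegatively and $X_d$ contributes positively. Hence $\lambda$ is positive.

Partitions with one part are positive, because the Euler characteristics are $[q^n]\prod(1-q^i)^{-24}$ and $(n+1)^3\sum_{a\mid n+1}a$ by \cite{Go,GS}. Taking $\mu=(\lambda_1)$ gives Corollary \ref{cor:second}. For Corollary \ref{cor:bounded}, suppose that a smallest counterexample has a part at most $\eps n$, and let $k$ consist of this part. All the $\nu$ are then positive by minimality, which is a contradiction.
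\end{proof}

\section{Proof of Lemma \ref{lem:positive}}\label{sec:lemma}
\subsection{Majorants}
Write $|X|$ for the series whose coefficients are the absolute values of those of $X$. The inequalities $ab/(a+b)\le(a+b)/4$ and $ab\le(a^2+b^2)/2$ give the first two of
\begin{equation}\label{eq:elementary}
 D^{-1}(\dot v^2)\preceq\tfrac12v\dot v,\qquad \dot v^2\preceq v\ddot v,\qquad D^{-1}(\dot XY)\preceq XY.
\end{equation}
The third holds for all power series $X,Y\succeq0$. Put $L=10^4$ and
\[
 V=Lv+\dot v/L.
\]

\begin{lemma}\label{lem:psi}
For $j\ge1$ we have $0\preceq\psi_j\preceq(2V)^j/j!^2$ and $\dot\psi_j\preceq\dot v\,(2V)^{j-1}/(j-1)!^2$.
\end{lemma}
\begin{proof}
Write $v=\sum v_aq^a$. Unwinding the recursion,
\[
 \psi_j=\sum_{a_1,\dots,a_j\ge1}\omega(a)^2\prod_iv_{a_i}q^{a_i},\qquad \omega(a)=\prod_{i=1}^j\frac{a_i}{a_1+\dots+a_i}.
\]
We use three properties of $\omega$. Its sum over the $j!$ orderings of $a$ is $1$, as one sees by induction after fixing the last entry. It does not decrease when an entry is deleted. Finally,
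\begin{equation}\label{eq:omega}
 \omega(a)\le\frac{2^j}{j!}\prod_i(L+a_i/L).
\end{equation}
To see this, suppose that $j_1$ entries are at most $L$ and $j_2$ are larger. The denominator at the $t$-th small entry is at least $t$, and that at the $t$-th large entry is at least $tL$. Now use $1/(j_1!j_2!)\le2^j/j!$.

Average the sum for $\psi_j$ over orderings and apply \eqref{eq:omega} to one of the two factors $\omega$. The other averages to $1/j!$, which gives the first bound. In $\dot\psi_j$ there is an extra factor $\sum a_i$. In the term with $a_i$, delete this entry before applying \eqref{eq:omega}. The $j$ terms together give the second bound.
\end{proof}

Put $\partial_i=z_i\,\partial/\partial z_i$ and $\tau=\sum z_i$, and define
\[
 t_i=32z_iV,\qquad U=\sum_i\frac{2z_i\dot v\,t_i}{1-t_i},\qquad N=\frac{(1+2\tau\dot v)U}{1-U}.
\]
Then $\partial_iN=z_i\dot vH_i$, where
\[
 H_i=\frac{2U}{1-U}+\frac{2(1+2\tau\dot v)}{(1-U)^2}\Bigl(\frac1{(1-t_i)^2}-1\Bigr).
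\]
We also put $H_i'=(1+2\tau\dot v+N)H_i+2N$. All these series have nonnegative coefficients.

\begin{lemma}\label{lem:majorants}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $|\Theta-2\tau\dot v|\preceq N\preceq\sum_iz_i\dot vH_i$.
\item[(ii)] $|\partial_i\Theta-2z_i\dot v|\preceq z_i\dot vH_i$.
\item[(iii)] $2\dot\Theta-\Theta\succeq\sum_iz_i\ddot v\,(2-3H_i)$.
\item[(iv)] $\partial_iE\succeq z_iv\,(4-4\tau\dot v-2H_i')$.
\item[(v)] $|\Delta^{-24}-1|\preceq(1-U)^{-24}-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $h=j+l\ge1$ we have
\[
 Q_{jl}:=Q(s^{2j},s^{2l})=(-1)^{h-1}\frac{(2h)!}{h}\sum_iz_i^h.
\]
Lemma \ref{lem:psi} and Vandermonde's identity give
\[
 \sum_{j+l=h}\dot\psi_j|Q_{jl}|\psi_l\preceq b_h\,\dot v\,(2V)^{h-1}\sum_iz_i^h,\qquad b_h=h\binom{2h}{h}\binom{2h-2}{h-1}.
\]
Here $b_1=2$ and $b_{h+1}/b_h=16-4/h^2$. So the term with $h=1$ equals $2\tau\dot v$, and the sum of the terms with $h\ge2$ is $\preceq U$.

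The coefficient $C_{lj}$ of $s^{2l}s'^{2j}$ in $C^+$ vanishes unless $l,j\ge1$, and $0\preceq C_{lj}\preceq\psi_l\dot\psi_j$ by \eqref{eq:elementary}. Insert this in
\[
 \Theta=\sum_{p\ge0}(-1)^p\sum\dot\psi_{j_0}Q_{j_0l_0}C_{l_0j_1}Q_{j_1l_1}\cdots C_{l_{p-1}j_p}Q_{j_pl_p}\psi_{l_p}.
\]
Every factor $Q_{jl}$ but the last has $j+l\ge2$, so the $p$-th summand is majorised by $U^p(2\tau\dot v+U)$. Removing the leading term $2\tau\dot v$ leaves the majorant $N$. As $N$ vanishes at $z=0$, we have $N\preceq\sum\partial_iN$. This proves (i), and applying $\partial_i$ gives (ii). In the same way $|\operatorname{tr}(C^+Q)^p|\preceq U^p$, so that $|\log\Delta|\preceq-\log(1-U)$. This gives (v).

(iii): The series $N$ is a nonnegative combination of terms $z^\alpha\dot v^pV^l$ with $p\ge1$ and $p+l=|\alpha|$. By \eqref{eq:elementary} we have $\dot v\dot V\preceq\ddot vV$, and hence
\[
 D(\dot v^pV^l)\preceq|\alpha|\,\ddot v\,\dot v^{p-1}V^l.
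\]
Comparing with $\sum\partial_iN$ shows that $|\dot\Theta-2\tau\ddot v|\preceq\dot N\preceq\sum z_i\ddot vH_i$. Combine this with (i) and $\dot v\preceq\ddot v$.

(iv): By Lemma \ref{lem:string}, $\partial_iE=2D^{-1}((1-\Theta)\partial_i\Theta)$. By (i) and (ii),
\[
 (1-\Theta)\partial_i\Theta\succeq2z_i\dot v-4z_i\tau\dot v^2-z_i\dot vH_i'.
\]
Now apply \eqref{eq:elementary}.
\end{proof}

\subsection{The induction}
Call $B=q^jz^\alpha\Theta^p$, with $j\ge-1$ and $\alpha_i,p\ge0$, a \emph{basic term} of order $|\alpha|+p$ and exponent $p$. The series $E$ and $\Theta$ vanish at $z=0$. Thus $J(B)=0$ if $j>m$ or if the order exceeds $|k|$, and all sums below are effectively finite.

\begin{lemma}\label{lem:induction}
Every basic term $B$ satisfies
\begin{enumerate}
\item[(a)] $J(B)\succeq0$,
\item[(b)] $J(Bz_iv)\preceq10^{-8}J(B)$ for all $i$,
\item[(c)] $J(B\tau\dot v)\preceq\frac35J(B)$.
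\end{enumerate}
\end{lemma}
\begin{proof}
We use descending induction on the order and, for fixed order, ascending induction on the exponent. For order greater than $|k|$ there is nothing to prove.

Fix $B=M\Theta^p$ with $M=q^jz^\alpha$. Let $\cK$ be the cone of combinations, with nonnegative polynomials in $w$ as coefficients, of the basic terms having either larger order than $B$, or the same order and smaller exponent. By the induction hypothesis, (a)--(c) hold on $\cK$. This cone is stable under multiplication by power series $\succeq0$. Moreover,
\begin{equation}\label{eq:incone}
 M\Theta^{p'}X\in\cK\quad\text{if }p'\ge\max(p-1,0),\ X\succeq0\text{ and }X|_{z=0}=0.
\end{equation}
So we may multiply the inequalities of Lemma \ref{lem:majorants} by such an $M\Theta^{p'}$ and apply $J$.

For $X\succeq0$, write $\|X\|\le c$ if $J(B'X)\preceq cJ(B')$ for all $B'\in\cK$. Such bounds may be added and multiplied. We know that $\|z_iv\|\le10^{-8}$ and $\|z_i\dot v\|\le\|\tau\dot v\|\le\frac35$, which gives $\|t_i\|\le0.00512$. To bound $U$, we first remove the factor $t_i/(1-t_i)$ from each summand and then sum over $i$, so the result does not depend on $r$. We find in turn
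\begin{equation}\label{eq:norms}
 \|U\|\le0.0062,\qquad \|N\|\le0.014,\qquad \|H_i\|\le0.06,\qquad \|H_i'\|\le0.2.
\end{equation}

\smallskip
(a) and (b): Taking the coefficient of $q^mz^k$ in $\partial_i(Be^{mE})$ gives
\[
 (k_i-\alpha_i)J(B)=pJ(M\Theta^{p-1}\partial_i\Theta)+mJ(B\,\partial_iE).
\]
The first term on the right is $\succeq0$ by Lemma \ref{lem:majorants} (ii) and \eqref{eq:norms}. For the second we use Lemma \ref{lem:majorants} (iv) and $4-\frac{12}5-0.4\ge1$. The result is
\begin{equation}\label{eq:colour}
 (k_i-\alpha_i)J(B)\succeq mJ(Bz_iv)\succeq0.
\end{equation}
If $\alpha_i<k_i$ for some $i$, this proves (a). Otherwise $J(B)$ is $0$ or $1$, and (a) holds again. Then (b) follows from \eqref{eq:colour}, since $k_i\le10^{-8}m$.

\smallskip
(c): Taking the coefficient of $q^mz^k$ in $D(Ye^{mE})$ and using $1-\dot E=\eta^2$ gives $mJ(Y\eta^2)=J(\dot Y)$ for any $Y$. With $Y=B/\eta$ this reads
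\begin{equation}\label{eq:time}
 mJ(B)-mJ(B\Theta)=\sum_{p'\ge p}J\bigl(D(M\Theta^{p'})\bigr).
\end{equation}
For $p'\ge\max(p,1)$, Lemma \ref{lem:majorants} (iii) and \eqref{eq:norms} show that $J(M\Theta^{p'-1}\dot\Theta)\succeq\frac12J(M\Theta^{p'})$. As $j\ge-1$, we get for all $p'\ge p$
\[
 J\bigl(D(M\Theta^{p'})\bigr)\succeq\bigl(\tfrac{p'}2-1\bigr)J(M\Theta^{p'}).
\]
The right hand side of \eqref{eq:time} is therefore $\succeq-J(B)-\frac12J(B\Theta)$, whence
\[
 J(B\Theta)\preceq\frac{m+1}{m-1/2}\,J(B).
\]
On the other hand, $J(B\Theta)\succeq1.94\,J(B\tau\dot v)$ by Lemma \ref{lem:majorants} (i). Since $m\ge10^8$, this proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:positive}]
The bounds \eqref{eq:norms} now hold on the cone spanned by all basic terms. This cone contains $q^j$ and $q^j(\eta^{-p}-1)$, so $J(q^j\eta^{-p})\succeq J(q^j)\succeq0$. The inequality involving $\Delta$ follows from Lemma \ref{lem:majorants} (v), as $(1-0.0062)^{-24}-1<\frac12$.

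Finally, (a), (b) and $v\succeq q$ give $J(B)\succeq J(Bz_iq)$ for every basic term $B$. Applying this $|k|$ times, we get $J(q^{m-|k|})\succeq J(q^mz^k)=1$.
\end{proof}

\section{A generating function}\label{sec:gen}
It remains to prove Proposition \ref{prop:formula}. We first compute the series of Lemma \ref{lem:local} for $f=1$, and then determine how they vary with $f$.

\begin{lemma}\label{lem:initial}
The pair $(\Psi_1,\Gamma_1)$ is the string of $u=q$.
\end{lemma}
\begin{proof}
We use Nakajima's operators, with the conventions of \cite[Sec.\ 3]{OSV}. Thus $[\fq_{-j}(\alpha),\fq_j(\alpha')]=-j\int\alpha\alpha'$ for $j>0$, the unit of $H^*(S^{[n]})$ is $\fq_1(1)^n/n!$ applied to the vacuum, and the point class is $\fq_1(\pt)^n$ applied to the vacuum. By \cite[Thm.\ 4.6]{LQW}, for $\gamma\in H^{\ge2}(S)$ multiplication by $\pi_*(\ch_d(\cI)\gamma)$ is the operator
\[
 \frac1{d!}\sum_{j_1+\dots+j_d=0}{:}\fq_{j_1}\cdots\fq_{j_d}{:}\,(\iota_*\gamma),
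\]
where $\iota:S\to S^d$ is the diagonal.

In computing $\int\pi_*(\ch_{2n}(\cI)\,\pt)$, only the term $\fq_1^n\fq_{-1}^n/n!^2$ contributes, and it gives $(-1)^n/n!^2$. So $\Psi_1=\sum q^ns^{2n}/n!^2$, as required.

Let $\alpha\in H^2(S)$ have square $1$. In the integral of $\pi_*(\ch_{a+1}(\cI)\alpha)\,\pi_*(\ch_{b+1}(\cI)\alpha)$ there must be exactly one contraction between the two operators. Indeed, with none we get a factor $\int_S\alpha=0$, and with two or more a factor $\alpha^2c_2(S)=0$. Suppose that the contracted modes are $\fq_{\mp j}$. All other modes must be $\fq_{\pm1}$, so $a=2l+j$, $b=2l'+j$ and $n=l+l'+j$. The contribution is
\[
 \frac{(-j)(-1)^n}{l!\,(l+j)!\,l'!\,(l'+j)!}.
\]
Hence
\[
 \Gamma_1=\sum_{j\ge1}j\,I_j(s)I_j(s'),\qquad I_j(s)=\sum_{l\ge0}\frac{(s\sqrt q)^{2l+j}}{l!\,(l+j)!}.
\]
The Bessel recurrences read $jI_j=s\sqrt q\,(I_{j-1}-I_{j+1})$ and $2\dot I_j=s\sqrt q\,(I_{j-1}+I_{j+1})$. They make $\dot\Gamma_1$ telescope to $qss'\bigl(I_0(s)I_0(s')+I_1(s)I_1(s')\bigr)$. Since $I_0=\Psi_1$ and $\dot I_0=s\sqrt q\,I_1$, this is the claim.
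\end{proof}

Let $(\psi^0,C^0)$ be the string of $u=y$, in a new variable $y$. For each $n$, let $\EE_n$ be the Gaussian functional on formal fields $X_\gamma(s)$, linear in $\gamma\in H^*(S)$, with means $(\bv,\gamma)\psi^0$ and covariances $-(\gamma,\gamma')C^0$. Put
\[
 \langle P\rangle_{n,f}=[y^n]\;\EE_n\Bigl[\exp\Bigl(\frac12\sum_{a=1}^{24}Q_f(X_{e_a},X_{e_a})\Bigr)P\Bigr].
\]
The $X_{e_a}$ are independent and $\sum(\bv,e_a)^2=2n-2$. So if $G_f,E_f,\eta_f$ are attached to $(y,f)$, equation \eqref{eq:tilt} gives
\begin{equation}\label{eq:model}
 \langle P\rangle_{n,f}=[y^n]\;\det(1+C^0Q_f)^{-12}\,e^{(n-1)E_f}\;\EE_n'[P],
\end{equation}
where $\EE_n'$ is defined like $\EE_n$ from the pair $(G_f\psi^0,G_fC^0)$.

\begin{lemma}\label{lem:model}
Under the substitution $q=ye^{-E_f}$ we have
\[
 Z_f=e^{-E_f}\eta_f^{-2}\det(1+C^0Q_f)^{-12},\qquad \Psi_f=G_f\psi^0,\qquad \Gamma_f=G_fC^0.
\]
In particular, $\varphi_f[S^{[n]}]=\langle1\rangle_{n,f}$.
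\end{lemma}
\begin{proof}
We compare the two functionals $\sum q^n\int_{S^{[n]}}\varphi_fP$ and $\sum q^n\langle P\rangle_{n,f}$. Suppose first that $P$ involves only vectors of $\Lambda_0$. By Lemma \ref{lem:local}, the first functional is then computed by Wick's rule from the triple $(Z_f,\Psi_f,\Gamma_f)$. For such $P$ the value $\EE_n'[P]$ is independent of $n$. Hence, by \eqref{eq:model} and \eqref{eq:lagrange}, the second functional is computed by the same rule from the triple of right hand sides in the lemma.

Conversely, each triple is determined by the values of its functional on
\begin{equation}\label{eq:three}
 1,\qquad X_{\pt}(s)X_{\pt}(-s),\qquad X_\alpha(s)X_\alpha(s')X_{\pt}(-s-s'),
\end{equation}
where $\alpha\in\Lambda_0\cap H^2(S)$ has square $1$. Indeed, these values are $Z$, $Z\Psi(s)^2$ and $Z\Gamma(s,s')\Psi(s+s')$.

Treat the coefficients of $\log f$ as indeterminates, and let $\fm$ be the ideal they generate. By Lemma \ref{lem:initial} the triples agree modulo $\fm$. Suppose that they agree modulo $\fm^d$.

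Call a product $\prod X_{\gamma_i}(s_i)$ \emph{special} if $\sum s_i=0$ and the $\gamma_i\in\Lambda$ take at most three distinct values. Any three vectors can be replaced by three vectors of $\Lambda_0$ having the same pairings with each other and with $\bv$. For this, realise their Gram matrix by complex combinations of divisors, using that the Picard rank is at least $3$, and then add multiples of $\pt$. By Lemma \ref{lem:pairings} and \eqref{eq:model}, the replacement changes neither functional. So the functionals agree modulo $\fm^d$ on all special products.

Now differentiate their values on \eqref{eq:three} with respect to the coefficient of $x^{2h}$ in $\log f$. By \eqref{eq:grr}, on both sides this inserts the factor
\[
 \frac{(2h)!}2\,[\sigma^{2h}]\sum_aX_{e_a}(\sigma)X_{e_a}(-\sigma).
\]
Each resulting product is special. So all first derivatives agree modulo $\fm^d$, and the triples agree modulo $\fm^{d+1}$. The lemma follows by induction on $d$.
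\end{proof}

\begin{lemma}\label{lem:kummer}
The pair $(\Psi_f,\Gamma_f)$ is the string of $u_f$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:model} and \ref{lem:string} it is the string of some series $u$, and then $u=D[ss']\Gamma_f$.

Let $\alpha$ be an ample class on $A$, and let $\alpha_n=-(\bv_1,\alpha)$ be the induced class on $A^{[n]}$. Translation defines an \'etale cover $A\times K_{n-1}\to A^{[n]}$ of degree $n^4$. Since $H^1(K_{n-1})=0$, the class $\alpha_n$ pulls back to the sum of $n\alpha$ and a class from $K_{n-1}$. The class $\varphi_f$ pulls back to that of $K_{n-1}$. For $n\ge1$ we get
\[
 \int_{A^{[n]}}\varphi_f=0,\qquad \int_{A^{[n]}}\varphi_f\,\alpha_n^2=n^{-2}(\alpha\cdot\alpha)\,\varphi_f[K_{n-1}].
\]
Lemma \ref{lem:local} for $A$ now gives $[ss']\Gamma_f=\sum_{n\ge1}n^{-2}\varphi_f[K_{n-1}]q^n$, so $u=u_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
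As $Q_{fg}=Q_g+Q_f$, we may apply \eqref{eq:tilt} in two steps. The step for $Q_g$ replaces $(\psi^0,C^0)$ by the string of $u_g$ in the variable $q=ye^{-E_g}$, by Lemmas \ref{lem:model} and \ref{lem:kummer}. The step for $Q_f$ then produces the series $E,\eta,\Delta$ attached to $(u_g,f)$. In particular, $E_{fg}=E_g+E$. Using Lemma \ref{lem:string} and \eqref{eq:lagrange}, we find
\begin{align*}
 \varphi_{fg}[S^{[n]}]&=[y^n]\;\det(1+C^0Q_g)^{-12}e^{(n-1)E_g}\cdot(\eta\Delta^2)^{-12}e^{(n-1)E}\\
 &=[q^n]\;Z_g\,\eta^{-12}\Delta^{-24}e^{(n-1)E}.
\end{align*}
The two steps also show that, in the variable $q'=ye^{-E_{fg}}=qe^{-E}$, the pair $(\Psi_{fg},\Gamma_{fg})$ is the string of $u_g\eta^{-4}$. By Lemma \ref{lem:kummer} and \eqref{eq:lagrange},
\[
 \frac{\varphi_{fg}[K_n]}{n+1}=[q'^{\,n+1}]\,u_g\eta^{-4}=[q^{n+1}]\,u_g\eta^{-2}e^{(n+1)E}.\qedhere
\]
\end{proof}

\begin{thebibliography}{ACCX}
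\footnotesize
\bibitem[ACCX]{ACCX} V.~Alekseev, A.~Chakravarty, D.~Choi and S.~Xu. Qin's quasimodularity conjecture for Hilbert schemes of points. arXiv:2609.33884.
\bibitem[EGL]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn. On the cobordism class of the Hilbert scheme of a surface. \emph{J. Algebraic Geom.} 10 (2001), 81--100.
\bibitem[G\"o]{Go} L.~G\"ottsche. The Betti numbers of the Hilbert scheme of points on a smooth projective surface. \emph{Math. Ann.} 286 (1990), 193--207.
\bibitem[GS]{GS} L.~G\"ottsche and W.~Soergel. Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces. \emph{Math. Ann.} 296 (1993), 235--245.
\bibitem[Ji]{Ji} C.~Jiang. Positivity of Riemann--Roch polynomials and Todd classes of hyperk\"ahler manifolds. arXiv:2008.04685.
\bibitem[KK]{KK} I.~S.~Kac and M.~G.~Krein. On the spectral functions of the string. \emph{Amer. Math. Soc. Transl.} (2) 103 (1974), 19--102.
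\bibitem[Li]{Li} P.~Li. The complex genera, symmetric functions and multiple zeta values. arXiv:2112.01192.
\bibitem[LQW]{LQW} W.-P.~Li, Z.~Qin and W.~Wang. Hilbert schemes and $\mathcal W$ algebras. \emph{Int. Math. Res. Not.} (2002), 1427--1456.
\bibitem[Ma]{Ma} E.~Markman. On the monodromy of moduli spaces of sheaves on K3 surfaces. \emph{J. Algebraic Geom.} 17 (2008), 29--99.
\bibitem[NW]{NW} M.~A.~Nieper-Wi\ss kirchen. On the Chern numbers of the generalised Kummer varieties. arXiv:math/0204197.
\bibitem[Ob]{Ob} G.~Oberdieck. Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces. \emph{SIGMA} 18 (2022).
\bibitem[OSV]{OSV} G.~Oberdieck, J.~Song and C.~Voisin. Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism classes of hyper-K\"ahler manifolds. arXiv:2110.02211.
\bibitem[Re]{Re} J.~V.~Rennemo. Universal polynomials for tautological integrals on Hilbert schemes. \emph{Geom. Topol.} 21 (2017), 253--314.
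\bibitem[SS]{SS} A.~D.~Scott and A.~D.~Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{J. Stat. Phys.} 118 (2005), 1151--1261.
\bibitem[WZ]{WZ} Z.-L.~Wang and J.~Zhou. Hilbert schemes, Chern characters of tangent bundles, and quasimodular forms. arXiv:2612.16413.
\end{thebibliography}
\end{document}
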